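\documentclass[reqno,twoside,11pt]{amsart}
\usepackage{amsmath, amsfonts, amssymb, amsthm}

\newcommand{\sym}{\mathrm{sym}}
\newcommand{\curl}{\mathrm{curl}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cH}{\mathcal{H}}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}

\begin{document}
\title[The Monge-Amp\`ere system: a short proof of flexibility]
{The Monge-Amp\`ere system in dimension two and codimension three:
a short proof of flexibility}
\author{Claude}
\date{Autonomous unpublished manuscript}
\thanks{AMS classification: 35J96, 53C42, 53A35}

\begin{abstract}
We give a short, self-contained proof of the theorem of Inauen and Lewicka on
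flexibility of the Monge-Amp\`ere system in dimension $2$ and codimension $3$.
The solution is a single lacunary series with dyadic frequencies, whose
amplitudes are holomorphic functions given by an explicit recursion. The proof
uses no K\"all\'en iteration, no elliptic estimates and no iteration on stages.
For smooth data it yields the regularity $\cC^{1,\alpha}$ with any $\alpha<1$.
For data in $\cC^{r,\beta}$ with $r+\beta<2$, it attains the endpoint
$\alpha=(r+\beta)/2$.
\end{abstract}

\maketitle

\section{Introduction}

Let $\omega\subset\R^2$ be open and bounded. The Monge-Amp\`ere system in
codimension $k=3$ asks for a field $v:\omega\to\R^3$ with:
\begin{equation}\label{MA}
\mathfrak{Det}\,\nabla^2 v \doteq \langle \partial_{11}v, \partial_{22}v\rangle -
|\partial_{12} v|^2 = f \quad \mbox{ in }\;\omega.
\end{equation}
A weak solution is a field satisfying
$-\frac12\curl\,\curl\big((\nabla v)^T\nabla v\big)=f$ in distributions, where
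$\curl\,\curl\, H=\partial_{22}H_{11}-2\partial_{12}H_{12}+\partial_{11}H_{22}$.
This operator annihilates symmetric gradients. Weak solutions are therefore
obtained by choosing $A$ with $-\curl\,\curl\, A=f$ and solving the von
K\'arm\'an system, which is the small slope version of the isometric immersion
problem into $\R^5$:
\begin{equation}\label{VK}
\frac{1}{2}(\nabla v)^T\nabla v + \sym \nabla w = A,
\qquad v:\omega\to \R^3, \quad w:\omega\to\R^2.
\end{equation}

Convex integration for these systems began with the work of Lewicka and Pakzad
\cite{LP} in codimension one. For $k=3$, Lewicka proved flexibility in
$\cC^{1,\alpha}$ up to the exponents $1/3$, $3/7$ and $7/15$ in
\cite{L1}, \cite{L2} and \cite{L3}, and Inauen and Lewicka \cite{IL1} reached
$1-1/\sqrt5$. The same authors then obtained all $\alpha<1$, already for $k=2$
\cite{IL2}. Cao, Hirsch, Inauen and Lewicka \cite{CHIL} extended this last result
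to every dimension. A recent account of the subject can be found in \cite{IL3}.

\medskip

\noindent Our aim is a simple proof of the main theorem of \cite{IL1}, in the
following stronger form:

\begin{theorem}\label{th_final}
Let $\omega\subset\R^2$ be open and bounded, and let $r\in\{0,1\}$,
$\beta\in(0,1]$. Suppose that $v\in\cC^1(\bar\omega,\R^3)$,
$w\in\cC^1(\bar\omega,\R^2)$ and
$A\in\cC^{r,\beta}(\bar\omega,\R^{2\times 2}_\sym)$ have a nonnegative definite
defect:
\begin{equation}\label{subsol}
\cD(v,w)\doteq A - \big(\frac{1}{2}(\nabla v)^T\nabla v + \sym\nabla w\big)\geq 0
\quad \mbox{ on } \; \bar\omega.
\end{equation}
Let $\epsilon>0$ and let $\alpha$ satisfy:
\begin{equation}\label{range}
0<\alpha<1,\qquad \alpha\leq \frac{r+\beta}{2}.
\end{equation}
Then there are $\tilde v\in\cC^{1,\alpha}(\bar \omega,\R^3)$ and
$\tilde w\in\cC^{1,\alpha}(\bar\omega,\R^2)$ with:
$$\|\tilde v - v\|_0\leq \epsilon, \qquad \|\tilde w - w\|_0\leq \epsilon,
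\qquad \cD(\tilde v,\tilde w)=0 \quad\mbox{ on }\;\bar\omega.$$
\end{theorem}

\noindent The statement in \cite[Theorem 1.1]{IL1} is the case of $r=0$, strict
inequality in (\ref{subsol}), and $\alpha<\min\{\beta/2, 1-1/\sqrt5\}$. The
threshold $1-1/\sqrt 5$ matters only for $A$ better than Lipschitz, which is why
we include $r=1$. The results of \cite{IL2, CHIL} require $\alpha<(r+\beta)/2$,
so they do not contain the case of equality in (\ref{range}). On the other hand,
they hold for $k=2$, which we do not treat. As in \cite{IL1}, there follows a
density statement for (\ref{MA}):

\begin{corollary}\label{cor_MA}
Let $\omega\subset\R^2$ be open and bounded, $f\in L^\infty(\omega,\R)$ and
$\alpha\in(0,1)$. Then each field in $\cC^0(\bar\omega,\R^3)$ is a uniform limit
of weak solutions of (\ref{MA}) of class $\cC^{1,\alpha}(\bar\omega,\R^3)$.
\end{corollary}

\noindent We first recall how the known proofs are built, and then explain what
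replaces their ingredients.

\subsection{The stage constructions in \cite{L1, L2, L3, IL1}.}

A ``step'' adds to one component of $v$ a corrugation with amplitude $a$ and
direction $\eta$. It removes the matrix $a^2\eta\otimes\eta$ from the defect and
leaves a smaller error. Since steps lose derivatives, they are grouped into
finite ``stages'', each starting with a mollification controlled by the
commutator estimate of \cite{CDS}. A Nash-Kuiper iteration theorem then turns the
stage estimates into a H\"older exponent. The stage of \cite{IL1} contains two
nested inductions. The inner one is an iteration in the manner of K\"all\'en
\cite{Kallen}, based on the elliptic decomposition of the defect from
\cite{CS, CHI}. The outer one cycles through the three components of $v$, with
frequencies built from the Fibonacci numbers.

\subsection{The full flexibility proofs in \cite{IL2, CHIL}.}

These two papers are the closest to ours. They exploit the fact that when a
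component of $v$ always oscillates in the same direction, the interactions of its
corrugations are symmetric gradients to leading order. We take this idea from
them. In both papers it is implemented through the repeated integration by parts
of Cao, Hirsch and Inauen \cite{CHI2}, together with a K\"all\'en iteration for
the non-oscillatory error. This procedure is repeated many times to form a stage,
and the stages are iterated as before.

\subsection{The proof in this paper.}

We use one induction. Its $j$-th step adds a corrugation of frequency
$\lambda_j=2^j\lambda_0$ to each component of $v$. The amplitudes have size
$\delta_j=2^{-\alpha j}\delta$ and vary at the lower frequency
$\mu_j=2^{-K}\lambda_j$, where $K$ is a fixed integer. There are three
ingredients.

\begin{itemize}
\item[(i)] A single identity, Lemma \ref{lem_pair}, computes the interaction of
two parallel waves modulo a symmetric gradient. In the result, no derivative
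falls on a phase. Consequently the whole error $\cE_j$ of step $j$ is of order
$2^{-2K}\delta_j^2$.
\item[(ii)] The error $\cE_j$ has frequency $\lambda_j=\mu_{j+K}$, so we leave it
alone until step $j+K$. That step can absorb errors of order
$\delta_{j+K}^2=2^{-2\alpha K}\delta_j^2$. As $\alpha<1$, this suffices for large
$K$.
\item[(iii)] We interpret ``frequency $\mu$'' as boundedness on a complex strip
of width $1/\mu$. One supremum norm then controls all derivatives, and it behaves
well under products and square roots. No derivatives are lost, and the iterates
are never mollified.
\end{itemize}

\noindent These devices have precedents elsewhere. Analytic approximation on
shrinking strips goes back to Moser \cite{Moser}, see also \cite{Zehnder}, and
Jacobowitz \cite{Jaco} applied it to isometric embeddings. The expression in (i)
is a weighted form of Hirota's bilinear derivative \cite{Hirota}, and it does the
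work of the integration by parts from \cite{CHI2}. Errors are sorted by frequency
and corrected several steps later in the scheme of Giri, Kwon and Novack
\cite{GKN} for the Euler equations.

\medskip

\noindent The induction cancels a defect exactly, up to a constant matrix:

\begin{theorem}\label{th_series}
Let $r,\beta,\alpha$ be as in Theorem \ref{th_final} and let $\epsilon>0$. Let
$v:\R^2\to\R^3$ be a trigonometric polynomial, and let
$\cD\in\cC^{r,\beta}(\R^2,\R^{2\times2}_\sym)$ satisfy $\|\cD\|_0\leq\epsilon$.
Then there are $V\in\cC^{1,\alpha}(\R^2,\R^3)$, $W\in\cC^{1,\alpha}(\R^2,\R^2)$
and a constant matrix $B\in\R^{2\times 2}_\sym$, such that:
\begin{equation}\label{exact}
\frac12\big(\nabla(v+V)\big)^T\nabla(v+V)-\frac12(\nabla v)^T\nabla v
+\sym\nabla W=\cD+B\quad\mbox{ on }\;\R^2.
\end{equation}
Moreover, $\|V\|_0+\|W\|_0\leq\epsilon$ and $|B|\leq C\epsilon$, with $C$
depending only on $\alpha$.
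\end{theorem}

\subsection{The organization of the paper.}
Section \ref{sec_prep} contains two elementary lemmas. The step is estimated in
section \ref{sec_step}, and iterated in section \ref{sec_rec} to prove Theorem
\ref{th_series}. In section \ref{sec_final} we make the initial defect small and
deduce Theorem \ref{th_final} and Corollary \ref{cor_MA}. No result from the
papers cited above is used in the proofs.

\subsection{Notation.}
We write $\|\cdot\|_m$ and $\|\cdot\|_{m,\gamma}$ for the $\cC^m$ and
$\cC^{m,\gamma}$ norms, and $\nabla^{(m)}f$ for the array of derivatives of order
$m$. Following the convention of \cite{IL1}, fields of class $\cC^m$ or
$\cC^{m,\gamma}$ on $\bar\omega$ are restrictions of fields of that class on
$\R^2$. Vectors and matrices carry the Euclidean norm. We set
$a\odot b=\frac12(a\otimes b+b\otimes a)$ and $a^{\otimes 2}=a\otimes a$. These
products, as well as $\langle\cdot,\cdot\rangle$, are extended bilinearly to
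complex vectors. Unless stated otherwise, constants $C$ depend at most on
$\alpha$.

\section{Preparatory statements}\label{sec_prep}

For $\mu>0$, define the complex strip and the corresponding norm:
$$S_\mu=\big\{x+iy;~ x,y\in\R^2,~ |y|<1/\mu\big\},\qquad
|f|_\mu=\sup_{S_\mu}|f|.$$
Let $\cH_\mu$ be the space of bounded holomorphic functions on $S_\mu$, with
scalar or symmetric matrix values, that are real on $\R^2$. A real trigonometric
polynomial belongs to every $\cH_\mu$, as do its partial derivatives. Cauchy's
inequalities on polydiscs of radius $1/(4\mu)$ give:
\begin{equation}\label{cauchy}
|\nabla^{(m)}f|_{2\mu}\leq C\mu^m|f|_\mu\qquad\mbox{for all }\; f\in\cH_\mu,
\quad m=0\ldots 3.
\end{equation}
The first lemma is the classical decomposition of a H\"older function into
analytic pieces:

\begin{lemma}\label{lem_dec}
Let $\cD\in\cC^{r,\beta}(\R^2,\R^{2\times 2}_\sym)$, where $r\in\{0,1\}$,
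$\beta\in(0,1]$. Let $\mu>0$ and $\mu_j=2^j\mu$. Then
$\cD=\sum_{j=0}^\infty\cD_j$ uniformly on $\R^2$, where $\cD_j\in\cH_{\mu_j}$
satisfy, with an absolute constant $C_0$:
$$|\cD_0|_{\mu_0}\leq C_0\|\cD\|_0,\qquad
|\cD_j|_{\mu_j}\leq C_0\|\cD\|_{r,\beta}\,\mu_j^{-(r+\beta)}
\quad\mbox{ for all }\; j\geq1.$$
\end{lemma}

\begin{proof}
Let $\phi$ have a real, even Fourier transform $\hat\phi\in\cC_c^\infty(\R^2)$
that equals $1$ near the origin. Then $\phi$ is entire, it is real on $\R^2$, and
$\int_{\R^2}\phi=1$. Put $\psi(z)=\phi(z)-\frac14\phi(z/2)$, so that
$\hat\psi(\xi)=\hat\phi(\xi)-\hat\phi(2\xi)$ vanishes near the origin. The
functions $\phi(\cdot+iy)$ and $\psi(\cdot+iy)$ have Fourier transforms
$e^{-\langle y,\xi\rangle}\hat\phi(\xi)$ and
$e^{-\langle y,\xi\rangle}\hat\psi(\xi)$. Hence they are bounded in the Schwartz
class for $|y|\leq 1$, and all moments of $\psi(\cdot+iy)$ vanish. Define the
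holomorphic functions:
$$\cD_0(z)=\mu_0^2\int_{\R^2}\phi(\mu_0(z-x'))\cD(x')\,\mathrm{d}x',\qquad
\cD_j(z)=\mu_j^2\int_{\R^2}\psi(\mu_j(z-x'))\cD(x')\,\mathrm{d}x'\quad (j\geq 1).$$
On $\R^2$, the sum $\cD_0+\ldots+\cD_j$ is the convolution of $\cD$ with
$\mu_j^2\phi(\mu_j\cdot)$, so it tends to $\cD$ uniformly. The bound on $\cD_0$
is immediate. For $j\geq 1$ and $|y|<1/\mu_j$ we have:
$$\cD_j(x+iy)=\int_{\R^2}\psi(h+i\mu_jy)\,\cD(x-h/\mu_j)\,\mathrm{d}h.$$
Subtracting from $\cD$ its Taylor polynomial of degree $r$ at $x$ does not change
this integral. The remainder is at most
$C\|\cD\|_{r,\beta}|h/\mu_j|^{r+\beta}$, which gives the bound on $\cD_j$.
\end{proof}

\noindent The second lemma describes the interaction of two waves with the same
direction:

\begin{lemma}\label{lem_pair}
Let $\eta\in\R^2$, let $\lambda,\nu\in\R$ with $\lambda+\nu\neq0$, and let
$f,g:\R^2\to\mathbb{C}$ be smooth. Denote:
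$$p=fe^{i\lambda\langle x,\eta\rangle},\qquad q=ge^{i\nu\langle x,\eta\rangle},
\qquad s=\frac{\lambda}{\lambda+\nu},\qquad t=\frac{\nu}{\lambda+\nu}.$$
Then $\nabla p\odot\nabla q+\sym\nabla W_{p,q}=\cE_{p,q}$, where:
\begin{equation}\label{pair}
\begin{split}
& W_{p,q}=-t^2q\nabla p-s^2p\nabla q,\\
& \cE_{p,q}=e^{i(\lambda+\nu)\langle x,\eta\rangle}
\big(2st\,\nabla f\odot\nabla g-t^2g\nabla^2f-s^2f\nabla^2g\big).
\end{split}
\end{equation}
\end{lemma}

\begin{proof}
Since $s+t=1$, we have $1-s^2-t^2=2st$, and the product rule gives:
\begin{equation*}
\begin{split}
\nabla p\odot\nabla q+\sym\nabla W_{p,q}
&=2st\,\nabla p\odot\nabla q-t^2q\nabla^2p-s^2p\nabla^2q\\
&=-\nabla_h^2\big(p(x+th)\,q(x-sh)\big)\big|_{h=0}.
\end{split}
\end{equation*}
Since $\lambda t=\nu s$, the phase of the last product does not depend on $h$:
$$p(x+th)\,q(x-sh)=e^{i(\lambda+\nu)\langle x,\eta\rangle}f(x+th)\,g(x-sh).$$
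Applying $-\nabla^2_h$ at $h=0$ to the right hand side, we get $\cE_{p,q}$.
\end{proof}

\section{The step construction}\label{sec_step}

Fix $\alpha\in(0,1)$. Given $\delta>0$, $\mu\geq1$ and an integer $K\geq1$, set:
\begin{equation}\label{param}
\sigma=2^K,\qquad \delta_j=2^{-\alpha j}\delta,\qquad \mu_j=2^j\mu,\qquad
\lambda_j=\sigma\mu_j=\mu_{j+K}\qquad\mbox{for all }\; j\geq 0.
\end{equation}
Because $0<\alpha<1$, summing the geometric series yields:
\begin{equation}\label{geom}
\sum_{l=0}^j\delta_l\leq C\delta,\qquad\quad
\sum_{l=0}^j\delta_l\mu_l\leq C\delta_j\mu_j.
\end{equation}
We now estimate the effect of adding the $j$-th corrugation to one component $u$
of the field $v$.

\begin{proposition}\label{prop_step}
Let $\eta\in\R^2$ be a unit vector and let $j\geq0$. Let $u$ be a real
trigonometric polynomial and $a_l\in\cH_{\mu_l}$ be scalar functions, such that:
\begin{equation}\label{ass_step}
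|\nabla^2u|_\mu\leq\frac{\delta\mu}{\sigma},\qquad\quad
|a_l|_{\mu_l}\leq2\delta_l\quad\mbox{ for all }\; l=0\ldots j.
\end{equation}
Define:
$$V_l=\frac{2a_l}{\lambda_l}\cos(\lambda_l\langle x,\eta\rangle),\qquad
u_0=u,\qquad u_{l+1}=u_l+V_l.$$
Then there are a smooth field $W_j:\R^2\to\R^2$ and a matrix field
$\cE_j\in\cH_{\lambda_j}$, such that:
\begin{equation}\label{step}
\frac12(\nabla u_{j+1})^{\otimes2}-\frac12(\nabla u_j)^{\otimes2}+\sym\nabla W_j
=a_j^2\,\eta\otimes\eta+\cE_j\quad\mbox{ on }\;\R^2,
\end{equation}
and such that, with a constant $C_1$ depending only on $\alpha$:
\begin{align}
& |\cE_j|_{\lambda_j}\leq C_1\frac{\delta_j^2}{\sigma^2},\label{Ebound}\\
& \|\nabla^{(m)}V_j\|_0+\|\nabla^{(m)}W_j\|_0\leq
C_1\big(1+\delta+\|u\|_3\big)\delta_j\lambda_j^{m-1}
\quad\mbox{ for }\; m=0,1,2.\label{VWbound}
\end{align}
\end{proposition}

\begin{proof}
{\bf 1. (The identity)} Write $V_l=p_l^++p_l^-$, where
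$p_l^\pm=\frac{a_l}{\lambda_l}e^{\pm i\lambda_l\langle x,\eta\rangle}$. Expanding
the square, we get:
$$\frac12(\nabla u_{j+1})^{\otimes2}-\frac12(\nabla u_j)^{\otimes2}
=\nabla V_j\odot\nabla u_j+\frac12(\nabla V_j)^{\otimes 2}
=\nabla p_j^+\odot\nabla p_j^-+\sum_{(p,q)}\nabla p\odot\nabla q,$$
where the sum runs over the following list of pairs:
\begin{equation}\label{list}
p=p_j^+\;\mbox{ or }\; p_j^-,\qquad\quad
q=u,\;\; p_0^+,\;p_0^-,\;\ldots,\; p_{j-1}^+,\; p_{j-1}^-,\;\mbox{ or }\;\tfrac12p.
\end{equation}
The first term is:
$$\nabla p_j^+\odot\nabla p_j^-
=\Big(\frac{\nabla a_j}{\lambda_j}+ia_j\eta\Big)\odot
\Big(\frac{\nabla a_j}{\lambda_j}-ia_j\eta\Big)
=a_j^2\,\eta\otimes\eta+\frac{(\nabla a_j)^{\otimes2}}{\lambda_j^2}.$$
To each pair in (\ref{list}) we apply Lemma \ref{lem_pair}, with
$f=a_j/\lambda_j$ and $\lambda=\pm\lambda_j$. For $q=u$ we take $g=u$ and
$\nu=0$, so that $s=1$, $t=0$. For $q=p_l^\pm$ we take $g=a_l/\lambda_l$ and
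$\nu=\pm\lambda_l$, and say that the pair has index $l$. For $q=\frac12p$ we take
$g=f/2$ and $\nu=\lambda$, and say that the pair has index $l=j$. There are at
most four pairs of each index $l=0\ldots j$, and they satisfy:
\begin{equation}\label{st}
\frac{\lambda_j}{2}\leq|\lambda+\nu|\leq2\lambda_j,\qquad |s|\leq2,\qquad
|t|\leq2\frac{\lambda_l}{\lambda_j}=2\frac{\mu_l}{\mu_j}.
\end{equation}
Thus (\ref{step}) holds with:
$$W_j=\sum_{(p,q)}W_{p,q},\qquad
\cE_j=\frac{(\nabla a_j)^{\otimes2}}{\lambda_j^2}+\sum_{(p,q)}\cE_{p,q}.$$
Both fields are real on $\R^2$, because complex conjugation permutes the pairs in
(\ref{list}) and leaves their $s,t$ unchanged.

\smallskip

{\bf 2. (The bound on $\cE_j$)} Since $\sigma\geq 2$, we have
$S_{\lambda_j}\subset S_{2\mu_l}$ for all $l\leq j$. So $\cE_j$ is holomorphic on
$S_{\lambda_j}$, and on this strip the exponential in (\ref{pair}) is bounded by
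$e^2$. For a pair of index $l$, the bounds (\ref{cauchy}) and (\ref{ass_step})
give:
$$|\nabla^{(m)}f|_{\lambda_j}\leq\frac{C}{\sigma}\delta_j\mu_j^{m-1},\qquad
|\nabla^{(m)}g|_{\lambda_j}\leq\frac{C}{\sigma}\delta_l\mu_l^{m-1}
\qquad\mbox{for }\; m=0,1,2.$$
By (\ref{pair}) and (\ref{st}), it follows that:
$$|\cE_{p,q}|_{\lambda_j}\leq C\frac{\delta_j\delta_l}{\sigma^2}
\Big(|st|+t^2\frac{\mu_j}{\mu_l}+s^2\frac{\mu_l}{\mu_j}\Big)
\leq C\frac{\delta_j}{\sigma^2\mu_j}\,\delta_l\mu_l.$$
For $q=u$ we have $\cE_{p,u}=-p\nabla^2u$, which by (\ref{ass_step}) obeys the
same final bound with $l=0$. Also,
$|\nabla a_j|^2_{\lambda_j}/\lambda_j^2\leq C\delta_j^2/\sigma^2$. Summing over
the pairs with the help of (\ref{geom}), we obtain (\ref{Ebound}).

\smallskip

{\bf 3. (The bounds on $V_j$ and $W_j$)} On $\R^2$, the Leibniz rule and
(\ref{cauchy}) imply:
$$\|\nabla^{(m)}p_l^\pm\|_0\leq C\delta_l\lambda_l^{m-1}\qquad\mbox{for all }\;
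m=0\ldots3,\quad l=0\ldots j.$$
This bounds $V_j$. For $m\leq 2$ and a pair of index $l$, we further get from
(\ref{st}):
$$\|\nabla^{(m)}W_{p,q}\|_0\leq C\delta_j\delta_l\lambda_j^m
\Big(\frac{t^2}{\lambda_l}+\frac{s^2}{\lambda_j}\Big)
\leq C\delta_l\,\delta_j\lambda_j^{m-1}.$$
For $q=u$ we have $W_{p,u}=-p\nabla u$, so that
$\|\nabla^{(m)}W_{p,u}\|_0\leq C\|u\|_3\delta_j\lambda_j^{m-1}$ in view of
$\lambda_j\geq 1$. Summing with the help of (\ref{geom}) yields (\ref{VWbound}).
\end{proof}

\section{The delayed recursion and a proof of Theorem \ref{th_series}}
\label{sec_rec}

The $n$-th component of $v$ will oscillate in the direction $\eta_n$, where
$\eta_1=e_1$, $\eta_2=e_2$ and $\eta_3=(e_1+e_2)/\sqrt2$. Every real or complex
symmetric $2\times2$ matrix $H$ can be written as:
\begin{equation}\label{basis}
\begin{split}
& H=\sum_{n=1}^3L_n(H)\,\eta_n\otimes\eta_n,\\
& \mbox{where }\; L_1(H)=H_{11}-H_{12},\quad L_2(H)=H_{22}-H_{12},\quad
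L_3(H)=2H_{12}.
\end{split}
\end{equation}
Note that $|L_n(H)|\leq2|H|$. We denote $H_0=\sum_{n=1}^3\eta_n\otimes\eta_n$.

\begin{proof}[{\bf Proof of Theorem \ref{th_series}}]
{\bf 1. (The choice of parameters)} Let $C_0$ and $C_1$ be the constants from
Lemma \ref{lem_dec} and Proposition \ref{prop_step}. Since $\alpha<1$, we may fix
$K$ and $\delta$ in (\ref{param}) so that:
\begin{equation}\label{choiceK}
\frac{3C_1}{\sigma^2}\leq\frac{1}{8\sigma^{2\alpha}},\qquad\quad
\delta^2=8C_0\epsilon.
\end{equation}
Put $M=3C_1(1+\delta+\|v\|_3)$. Next, fix $\mu\geq1$ so large that:
\begin{equation}\label{choicemu}
|\nabla^2v|_\mu\leq\frac{\delta\mu}{\sigma},\qquad\quad
\|\cD\|_{r,\beta}\leq\epsilon\mu^{2\alpha},\qquad\quad
\frac{2M\delta}{\mu}\leq\epsilon.
\end{equation}
This is possible because $|\nabla^2v|_\mu$ is finite and nonincreasing in $\mu$.
Since $2\alpha\leq r+\beta$, the pieces of $\cD$ given by Lemma \ref{lem_dec}
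satisfy:
\begin{equation}\label{Dj}
|\cD_j|_{\mu_j}\leq C_0\epsilon\,2^{-2\alpha j}=\frac{\delta_j^2}{8}
\qquad\mbox{for all }\; j\geq0.
\end{equation}

\smallskip

{\bf 2. (The recursion)} Set $\cE_j=0$ for $j<0$. For $j=0,1,\ldots$ we construct
amplitudes $a_j^n\in\cH_{\mu_j}$, where $n=1,2,3$, and errors
$\cE_j\in\cH_{\mu_{j+K}}$, with:
\begin{equation}\label{induct}
|a_j^n|_{\mu_j}\leq2\delta_j,\qquad\quad
|\cE_j|_{\mu_{j+K}}\leq\frac{\delta_{j+K}^2}{8}.
\end{equation}
Suppose that this has been done for all indices less than $j$. Then
$\cE_{j-K}\in\cH_{\mu_j}$ is known, and
$|L_n(\cD_j-\cE_{j-K})|_{\mu_j}\leq\delta_j^2/2$ by (\ref{Dj}) and
(\ref{induct}). Using the principal square root, define:
\begin{equation}\label{recursion}
a_j^n=\big(\delta_j^2+L_n(\cD_j-\cE_{j-K})\big)^{1/2}.
\end{equation}
On $S_{\mu_j}$ the radicand stays in the disc with center $\delta_j^2$ and radius
$\delta_j^2/2$, and on $\R^2$ it is real. Hence $a_j^n\in\cH_{\mu_j}$, and the
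first bound in (\ref{induct}) holds.

For each $n$, apply Proposition \ref{prop_step} to $\eta=\eta_n$, $u=v^n$ and the
amplitudes $a_0^n,\ldots,a_j^n$. Call the resulting fields $V_j^{(n)}$,
$W_j^{(n)}$, $\cE_j^{(n)}$, and set:
$$V_j=\big(V_j^{(1)},V_j^{(2)},V_j^{(3)}\big),\qquad
W_j=\sum_{n=1}^3W_j^{(n)},\qquad \cE_j=\sum_{n=1}^3\cE_j^{(n)}.$$
Recall that $\lambda_j=\mu_{j+K}$. The induction is closed by (\ref{Ebound}) and
(\ref{choiceK}):
$$|\cE_j|_{\mu_{j+K}}\leq3C_1\frac{\delta_j^2}{\sigma^2}
\leq\frac{\delta_j^2}{8\sigma^{2\alpha}}=\frac{\delta_{j+K}^2}{8}.$$

\smallskip

{\bf 3. (Convergence and regularity)} From (\ref{VWbound}) we have:
$$\|\nabla^{(m)}V_j\|_0+\|\nabla^{(m)}W_j\|_0\leq M\delta_j\lambda_j^{m-1}
\qquad\mbox{for }\; m=0,1,2.$$
Thus $V=\sum_{j\geq0}V_j$ and $W=\sum_{j\geq0}W_j$ converge in $\cC^1(\R^2)$, and
$\|V\|_0+\|W\|_0\leq2M\delta/\lambda_0\leq\epsilon$ by (\ref{choicemu}). Let
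$|x-x'|=\rho>0$. Since $\delta_j=\delta\lambda_0^\alpha\lambda_j^{-\alpha}$, the
above bounds with $m=2$ and $m=1$ give:
\begin{equation*}
\begin{split}
&|\nabla V(x)-\nabla V(x')|+|\nabla W(x)-\nabla W(x')|\\
&\qquad\leq M\delta\lambda_0^\alpha
\Big(\sum_{\lambda_j\leq1/\rho}\lambda_j^{1-\alpha}\rho
+2\sum_{\lambda_j>1/\rho}\lambda_j^{-\alpha}\Big)
\leq CM\delta\lambda_0^\alpha\rho^\alpha.
\end{split}
\end{equation*}
Hence $V$ and $W$ are of class $\cC^{1,\alpha}$.

\smallskip

{\bf 4. (The equation)} By (\ref{basis}) and (\ref{recursion}), there holds:
$$\sum_{n=1}^3(a_j^n)^2\,\eta_n\otimes\eta_n=\delta_j^2H_0+\cD_j-\cE_{j-K}.$$
We sum (\ref{step}) over $n=1,2,3$ and $j=0\ldots J-1$, recalling that
$(\nabla v)^T\nabla v=\sum_n(\nabla v^n)^{\otimes2}$. The errors telescope, and
with $v_J=v+\sum_{j=0}^{J-1}V_j$ we get:
$$\frac12(\nabla v_J)^T\nabla v_J-\frac12(\nabla v)^T\nabla v
+\sym\nabla\sum_{j=0}^{J-1}W_j
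=\sum_{j=0}^{J-1}\big(\delta_j^2H_0+\cD_j\big)+\sum_{j=J-K}^{J-1}\cE_j.$$
As $J\to\infty$, the last sum tends to $0$ uniformly on $\R^2$ by (\ref{induct}).
We obtain (\ref{exact}) with:
$$B=\sum_{j=0}^\infty\delta_j^2H_0=\frac{8C_0\epsilon}{1-2^{-2\alpha}}H_0,$$
which satisfies $|B|\leq C\epsilon$.
\end{proof}

\section{The initial reduction and a proof of Theorem \ref{th_final}}
\label{sec_final}

The matrix $B$ is the symmetric gradient of the field $Bx$, which is small on
$\bar\omega$ when the defect is small. It remains to reduce to this case. We do
so by the standard construction of Nash and Kuiper, in the form used in
\cite{LP}. This is the only place where (\ref{subsol}) is needed.

\begin{proof}[{\bf Proof of Theorem \ref{th_final}}]
{\bf 1. (Making the defect small)} We claim that there are real trigonometric
polynomials $v',w'$ such that, with the norms taken on $\bar\omega$:
\begin{equation}\label{small}
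\|v'-v\|_0<\epsilon,\qquad\|w'-w\|_0<\epsilon,\qquad\|\cD(v',w')\|_0<\epsilon.
\end{equation}
It is enough to find smooth $v',w'$. Indeed, after cutting them off away from
$\bar\omega$ and extending them periodically, we can approximate them in
$\cC^1(\bar\omega)$ by their Fourier sums.

Cover $\bar\omega$ by finitely many small balls with centers $x_l\in\bar\omega$,
and take smooth functions $\chi_l$ supported in these balls, with
$\sum_l\chi_l^2=1$ on $\bar\omega$. By uniform continuity,
$\sum_l\chi_l^2\,\cD(v,w)(x_l)$ is as close to $\cD(v,w)$ as we wish.
Diagonalizing the nonnegative definite matrices $\cD(v,w)(x_l)$, we find smooth
real functions $b_1,\ldots,b_N$ and unit vectors $\xi_1,\ldots,\xi_N$ with:
\begin{equation}\label{approx}
\Big\|\cD(v,w)-\sum_{l=1}^Nb_l^2\,\xi_l\otimes\xi_l\Big\|_0<\epsilon.
\end{equation}
This inequality persists under $\cC^1$-small changes of $v,w$. We may thus
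replace $v,w$ by smooth fields which satisfy (\ref{approx}) and are arbitrarily
close to the original ones.

Given smooth $v,w,b$ and a unit vector $\xi$, put
$\theta=\lambda\langle x,\xi\rangle$ and:
$$v_\lambda=v+\frac{2b\sin\theta}{\lambda}\,(1,0,0),\qquad
w_\lambda=w-\frac{2b\sin\theta}{\lambda}\,\nabla v^1
-\frac{b^2\sin(2\theta)}{2\lambda}\,\xi.$$
As $\lambda\to\infty$, these fields tend to $v,w$ uniformly on $\bar\omega$,
while:
\begin{equation*}
\begin{split}
\frac12(\nabla v_\lambda)^T\nabla v_\lambda-\frac12(\nabla v)^T\nabla v
&=2b\cos\theta\;\xi\odot\nabla v^1+2b^2\cos^2\theta\;\xi\otimes\xi+O(1/\lambda),\\
\sym\nabla(w_\lambda-w)
&=-2b\cos\theta\;\xi\odot\nabla v^1-b^2\cos(2\theta)\,\xi\otimes\xi+O(1/\lambda).
\end{split}
\end{equation*}
Hence $\cD(v_\lambda,w_\lambda)\to\cD(v,w)-b^2\xi\otimes\xi$ uniformly. We apply
this modification with $(b,\xi)=(b_l,\xi_l)$ for $l=1\ldots N$ in turn, each time
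with a sufficiently large $\lambda$. In view of (\ref{approx}), the resulting
fields satisfy (\ref{small}).

\smallskip

{\bf 2. (Conclusion)} Regard $A$ as a field of class $\cC^{r,\beta}$ on $\R^2$.
Choose $\chi\in\cC_c^\infty(\R^2,[0,1])$ equal to $1$ on $\bar\omega$ and
supported in the open set where $|\cD(v',w')|<\epsilon$. Let $V,W,B$ be given by
Theorem \ref{th_series} for $v'$ and $\cD=\chi\,\cD(v',w')$, and define:
$$\tilde v=v'+V,\qquad\tilde w(x)=w'(x)+W(x)-Bx.$$
These fields are of class $\cC^{1,\alpha}$ on $\bar\omega$. By (\ref{exact}), we
have $\cD(\tilde v,\tilde w)=(1-\chi)\cD(v',w')=0$ on $\bar\omega$. Moreover, on
$\bar\omega$:
$$\|\tilde v-v\|_0\leq2\epsilon,\qquad
\|\tilde w-w\|_0\leq\big(2+C\max_{x\in\bar\omega}|x|\big)\epsilon.$$
Since $C$ depends only on $\alpha$ and $\epsilon>0$ was arbitrary, the theorem
follows.
\end{proof}

\begin{proof}[{\bf Proof of Corollary \ref{cor_MA}}]
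It suffices to approximate a smooth field $v$. Extend $f$ by zero and let
$\varphi$ be its Newtonian potential, so that $-\Delta\varphi=f$ and
$\varphi\in\cC^{1,\beta}(\bar\omega)$ for every $\beta\in(0,1)$. Fix such a
$\beta$ with $1+\beta\geq2\alpha$. For a large constant $c$, the fields $v$,
$w=0$ and $A=(\varphi+c)\Id_2$ satisfy (\ref{subsol}). Theorem \ref{th_final}
gives solutions $(\tilde v,\tilde w)$ of (\ref{VK}), of class $\cC^{1,\alpha}$,
with $\tilde v$ arbitrarily close to $v$. Since
$-\curl\,\curl\,A=-\Delta\varphi=f$, each such $\tilde v$ is a weak solution of
(\ref{MA}).
\end{proof}

\end{document}
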